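# The limit f(R) → R for large, unprepared data: Einstein gravity with dust

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the singular limit κ → 0 of f(R) gravity, f(R) = R + κR²/2 + …, coupled to a massless scalar field. We assume neither smallness nor preparation of the data. The solutions exist on a time interval independent of κ and converge to a solution of the Einstein equations with an additional pressureless fluid, whose density we compute from the data. Convergence holds for as long as the limit stays regular in comoving coordinates. General relativity is recovered exactly when this density vanishes. For bounded initial scalar curvature data the error is then O(κ), which is optimal.

## 1. Introduction

Let $f(R)=\kappa^{-1}f_*(\kappa R)$, where $\kappa>0$ and $f_*$ is smooth near $0$, with $f_*(0)=0$ and $f_*'(0)=f_*''(0)=1$. The physical metric $\tilde g$, with scalar curvature $R$, and the matter field $\phi$ satisfy

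$$f'(R)\,\mathrm{Ric}(\tilde g)-\tfrac12f(R)\tilde g+(\tilde g\,\tilde\Box-\tilde\nabla^2)f'(R)=d\phi\otimes d\phi-\tfrac12|d\phi|^2_{\tilde g}\,\tilde g,\qquad \tilde\Box\phi=0. \tag{1}$$

The factor $8\pi$ is absorbed into $\phi$.

### Previous results

LeFloch and Ma [LM1] constructed maximal developments for (1) and compared them with Einstein developments, with an error of order $\kappa^{1/2}$. Their comparison requires data close to Minkowski data. In the 2014 version, the norms also force the matter data to be $O(\kappa^{3/4})$ and the data for $\log f'(R)$ to be $O(\kappa^{5/2})$. They proved global stability of Minkowski space in [LM2].

The strongest result on the limit that I know is [LM3]. It proves convergence to the Einstein development on the whole future, for small, asymptotically Euclidean, *well-prepared* data. Preparation means that the defect in the Einstein trace relation $R=|d\phi|^2$ tends to zero initially, together with its spacetime derivatives through order at least 13. If the data converge at rate $\kappa^\sigma$, the local rate obtained there is $\kappa^{\min(\sigma,1/2)}$.

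### What is new

1. **Smallness and preparation are removed** (Theorem 1). The initial scalar curvature may be of size $\kappa^{-1/2}$, and its time derivative of size $\kappa^{-1}$.
2. **The limit is identified** (Corollary 2). In general it contains dust, and we give a necessary and sufficient condition for the dust to be absent. Conversely, every regular comoving dust solution whose density has a regular square root is such a limit.
3. **The rate improves to the optimal $\kappa^{\min(\sigma,1)}$** (Theorem 3), with no trace relation imposed.
4. Under one order of preparation, **large-data convergence at this rate holds on arbitrary regular slabs** of the Einstein development (Theorem 4).

These results concern finite time intervals and unweighted norms. They do not contain the global decay statements of [LM2, LM3].

The proofs also give the large-mass limit of the Einstein–Klein–Gordon system, with one phase and before caustics. This is a case of Problem 8.15 of Huneau and Luk [HL].

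### Sources of ideas

Physicists have long argued that an oscillating heavy field behaves like dust [Tu], including in $R^2$ gravity [Ce]. Related rigorous limits on flat backgrounds are in [RW, Sa].

We use a variant of the geodesic-frame system of Fournodavlos and Smulevici [FS]. The key observation is that in this gauge the singular term is a *constant* skew-symmetric matrix, while the coefficient of $\partial_t$ is the identity. The energy and averaging methods of Klainerman–Majda [KM] and Schochet [Sc] then apply. Theorem 4 uses the bounded-derivative principle of Browning and Kreiss [BK].

## 2. Setting and results

### 2.1 Function spaces

Let $\Sigma$ be a connected 3-manifold with a global frame $X_1,X_2,X_3$. We assume that:

- the metric making this frame orthonormal is complete and has positive injectivity radius;
- the components of $[X_a,X_b]$ are bounded with all their derivatives.

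Examples are $\mathbb R^3$ and all closed orientable 3-manifolds. We identify tensors with their components in the frame $(\partial_t,X_a)$ and use the uniformly local norms

$$\|u\|_s=\sum_{|I|\le s}\ \sup_{y\in\Sigma}\|X^Iu\|_{L^2(B(y,1))}.$$

No decay is required, so asymptotically flat data are included. The usual Sobolev, product and Moser inequalities hold, by applying them on unit balls.

A field on $\Sigma$ or $[0,T]\times\Sigma$ is *regular* if it is smooth and bounded with all derivatives. For a metric we also require a bounded inverse. On $[0,T_*)$, regular means regular on each compact subinterval. A Lorentzian metric is *Gaussian* if it has the form $-dt^2+\gamma_t$. A regular Gaussian slab is globally hyperbolic, and so lies in the maximal development of its data.

### 2.2 The conformal equations

Set

$$\varepsilon=\sqrt{3\kappa},\qquad e^{2\rho}=f'(R),\qquad g=e^{2\rho}\tilde g .$$

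For $\rho$ near $0$, define $\mathfrak r(\rho)=2\rho+O(\rho^2)$ by $f_*'(\mathfrak r)=e^{2\rho}$, and put

$$W(\rho)=\tfrac14e^{-4\rho}\big(\mathfrak r e^{2\rho}-f_*(\mathfrak r)\big)=\tfrac12\rho^2+O(\rho^3).$$

System (1) is equivalent to the following one [LM1; LM2, §2]:

$$\begin{aligned}
\mathrm{Ric}(g)&=6\,d\rho\otimes d\rho+6\varepsilon^{-2}W(\rho)\,g+e^{-2\rho}d\phi\otimes d\phi,\\
\Box_g\rho&=\varepsilon^{-2}W'(\rho)-\tfrac16e^{-2\rho}|d\phi|_g^2,\\
\Box_g\phi&=2\langle d\rho,d\phi\rangle_g .
\end{aligned}\tag{2}$$

In particular, (2) implies that $e^{-2\rho}g$ has scalar curvature

$$R=6\varepsilon^{-2}e^{2\rho}(4W+W')=\mathfrak r(\rho)/\kappa.$$

We extend $W$ smoothly to $\mathbb R$. The extension is irrelevant, since the solutions in our theorems have $\rho=O(\varepsilon)$. The analysis of (2) uses only $W(0)=W'(0)=0$ and $W''(0)=1$. It therefore includes Einstein–Klein–Gordon, where $W=\rho^2/2$ and $\phi=0$.

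*Data* are regular tuples $(\gamma,k,\phi_0,\phi_1,\rho_0,\rho_1)$ satisfying the constraints

$$\begin{aligned}
\mathrm{Scal}_\gamma-|k|^2+(\operatorname{tr}k)^2&=6(\rho_1^2+|d\rho_0|^2)+12\varepsilon^{-2}W(\rho_0)+e^{-2\rho_0}(\phi_1^2+|d\phi_0|^2),\\
\operatorname{div}k-d\operatorname{tr}k&=6\rho_1\,d\rho_0+e^{-2\rho_0}\phi_1\,d\phi_0 .
\end{aligned}\tag{3}$$

Here $\gamma$ is induced by $g$. The fields $k=\frac12\mathcal L_n\gamma$, $\phi_1=n\phi$ and $\rho_1=n\rho$ refer to the future $g$-unit normal $n$. The *amplitude* of the data is the complex function

$$z_0=\rho_0/\varepsilon+i\rho_1 .$$

This scaling is dictated by (3). If $\gamma$, $\gamma^{-1}$ and $k$ are bounded in $C^2$ and $\rho_0$ stays near $0$, then $z_0$ is bounded.

### 2.3 The limit system

A *comoving dust solution* is a triple $(\bar g,\bar\phi,\mu)$, with $\bar g=-dt^2+\bar\gamma_t$, such that

$$\mathrm{Ric}(\bar g)=d\bar\phi\otimes d\bar\phi+\mu\big(dt\otimes dt+\tfrac12\bar g\big),\qquad \Box_{\bar g}\bar\phi=0,\qquad \partial_t\big(\mu\sqrt{\det\bar\gamma_t}\big)=0. \tag{4}$$

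These are the Einstein equations with a scalar field and an irrotational pressureless fluid of density $\mu$ and velocity $\partial_t$. For $\mu=0$ they are the Einstein–scalar equations.

Given regular fields $(\bar\gamma,\bar k,\bar\phi_0,\bar\phi_1)$, a regular $\zeta_0:\Sigma\to\mathbb C$ and an integer $s\ge3$, put

$$\begin{aligned}
\delta&=\|\gamma-\bar\gamma\|_{s+1}+\|k-\bar k\|_s+\|\phi_0-\bar\phi_0\|_{s+1}+\|\phi_1-\bar\phi_1\|_s,\\
\eta&=\|z_0-\zeta_0\|_s+\|d\rho_0\|_s .
\end{aligned}$$

When a limit solution is given, the barred fields are its initial data.

### 2.4 Main results

**Theorem 1.** *(a) For each $M$ there are $T_M,\kappa_M>0$ with the following property. If $\kappa\le\kappa_M$ and the data satisfy*

$$\|\gamma\|_4+\|\gamma^{-1}\|_{L^\infty}+\|(k,d\phi_0,\phi_1,d\rho_0,z_0)\|_3\le M,$$

*then (2) has a unique regular Gaussian solution on $[0,T_M]\times\Sigma$.*

*(b) Let $(\bar g,\bar\phi,\mu)$ be any regular comoving dust solution on $[0,T]\times\Sigma$, with $\mu|_{t=0}=3|\zeta_0|^2$. Set*

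$$\zeta=\zeta_0\,(\det\bar\gamma_0/\det\bar\gamma_t)^{1/4}.$$

*There are $c,C>0$, depending only on this solution, $\zeta_0$, $s$, $\Sigma$ and $f_*$, with the following property. All data with $\delta+\eta+\varepsilon\le c$ have a regular Gaussian solution of (2) on the whole of $[0,T]\times\Sigma$. For $0\le t\le T$,*

$$\|(g-\bar g,\phi-\bar\phi)\|_s+\|\partial_t(g-\bar g,\phi-\bar\phi)\|_s+\big\|\rho/\varepsilon+i\partial_t\rho-e^{-it/\varepsilon}\zeta\big\|_s\le C(\delta+\eta+\varepsilon). \tag{5}$$

*The physical metric and its scalar curvature satisfy*

$$\|\tilde g-\bar g\|_s+\big\|\varepsilon R-6\operatorname{Re}(e^{-it/\varepsilon}\zeta)\big\|_s\le C(\delta+\eta+\varepsilon). \tag{6}$$

**Corollary 2.** *(a) Consider a family of data with $\delta+\eta\to0$ as $\kappa\to0$, for some regular $(\bar\gamma,\bar k,\bar\phi_0,\bar\phi_1,\zeta_0)$. These limiting fields, with $\mu|_{t=0}=3|\zeta_0|^2$, are the data of a unique maximal regular comoving dust solution, defined on some interval $[0,T_*)$. For every $T<T_*$, the solutions $(\tilde g,\phi)$ of (1) converge to $(\bar g,\bar\phi)$ in $\|\cdot\|_s$, uniformly on $[0,T]$. The limit solves the Einstein–scalar equations if and only if $\zeta_0\equiv0$.*

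*(b) Every regular comoving dust solution on $[0,T]\times\Sigma$ with $\mu|_{t=0}=3b^2$, where $b$ is real and regular, is such a limit. If $\bar\phi=0$, it is a limit of vacuum $f(R)$ spacetimes.*

When $\zeta_0\not\equiv0$, (6) shows that the scalar curvature oscillates with amplitude of order $\kappa^{-1/2}$, although the metric converges.

**Theorem 3.** *If $\zeta_0=0$ in Theorem 1(b), then on $[0,T]$*

$$\|\tilde g-\bar g\|_{s-1}+\|\phi-\bar\phi\|_{s-1}\le C(\delta+\eta^2+\kappa).$$

*The order $\kappa$ is optimal, even when $\delta=\eta=0$.*

To compare with [LM1], let $R_0,R_1$ be the initial values of $R$ and of its normal derivative. Suppose only that $\|R_0\|_{s+1}+\|R_1\|_s$ is bounded. Then $\rho_0$ and $\rho_1$ are $O(\kappa)$, so $\eta^2=O(\kappa)$, and the physical and conformal data differ by $O(\kappa)$. The error is therefore $O(\delta+\kappa)$, with no relation between $R_0$ and the matter.

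Gaussian coordinates can break down inside a smooth spacetime. The last theorem avoids this restriction under a mild preparation. Define

$$\Theta=\varepsilon^{-2}W'(\rho_0)-\tfrac16e^{-2\rho_0}(|d\phi_0|_\gamma^2-\phi_1^2).$$

For bounded $R_0$, the quantity $6\Theta$ is the initial defect in the trace relation, up to $O(\kappa)$.

**Theorem 4.** *Let $(\bar g,\bar\phi)$ be any regular Einstein–scalar solution on $[0,T]\times\Sigma$, not necessarily Gaussian, with $-\bar g^{00}$ and $(\bar g^{ab})$ uniformly positive. Take $s=3$ in the definition of $\delta$. For each $M$ there are $c,C>0$ with the following property. If*

$$\delta+\varepsilon\le c,\qquad \|\rho_0\|_4+\|\rho_1\|_3\le M\varepsilon^2,\qquad\|\Theta\|_0\le M\varepsilon,$$

*then (1) has a regular solution with these data on $[0,T]\times\Sigma$. It satisfies*

$$\|(\tilde g-\bar g,\phi-\bar\phi)\|_1+\|\partial_t(\tilde g-\bar g,\phi-\bar\phi)\|_0\le C(\delta+\kappa),$$

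*and its spacetime $C^1$ distance from $(\bar g,\bar\phi)$ is at most $C(\delta+\varepsilon)^{1/2}$.*

For closed $\Sigma$, such slabs exhaust the future of $\Sigma$ in the maximal Einstein development. Indeed, every smooth spacelike Cauchy surface is a level set of a Cauchy temporal function [BS].

## 3. Preliminaries

We use two classical facts.

**(F1)** Quasilinear symmetric hyperbolic systems, and wave systems $g^{\alpha\beta}(t,x,u)\partial_\alpha\partial_\beta u=F(t,x,u,\partial u)$, have unique regular local solutions for regular coefficients and data. A solution of the wave system continues while it is uniformly hyperbolic and $\|u\|_3+\|\partial_tu\|_2$ is bounded [Ka, HKM]. These statements pass from $\mathbb R^3$ to $\Sigma$ by finite propagation speed, because $\Sigma$ has charts of uniform size with uniform bounds.

**(F2)** Given a reference metric $\hat g$, the wave gauge

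$$g^{\alpha\beta}\big(\Gamma^\lambda_{\alpha\beta}(g)-\Gamma^\lambda_{\alpha\beta}(\hat g)\big)=0$$

reduces the Einstein equations with scalar sources, such as (2), to a wave system as in (F1). The initial lapse and shift are free, and the gauge condition fixes their time derivatives. The constraints then imply that the gauge condition propagates [CB, Ch. VI].

**Lemma 5.** *Let $u$ be a regular solution of*

$$A^0\partial_tu+A^aX_au=\varepsilon^{-1}Lu+F,$$

*where the $A^\alpha$ are symmetric and $L$ is constant and skew-symmetric. Then*

$$\|u(t)\|_m\le C_0e^{\Lambda t}\|u(0)\|_m+C_0\int_0^te^{\Lambda(t-\tau)}\|F(\tau)\|_m\,d\tau$$

*in each of the following cases:*

*(i) $m=0$, $A^0$ lies between two fixed positive multiples of $I$, and $|A^a|+|\partial_tA^0|+|X_aA^a|\le M$;*

*(ii) $A^0=I$, $0\le m\le s$, $s\ge3$, and $\|A^a\|_s\le M$.*

*The constants do not depend on $\varepsilon$, and only $\Lambda$ depends on $M$.*

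*Proof.* Choose $\lambda$ larger than the exponential volume growth rate of $\Sigma$, and let $\varpi_y=e^{-\lambda d(\cdot,y)}$. Then $\sup_y\int\varpi_y|u|^2$ is comparable to $\|u\|_0^2$, and $|X_a\varpi_y|\le\lambda\varpi_y$.

Multiply the equation by $\varpi_yu$ and integrate by parts. The singular term disappears because $u\cdot Lu=0$. Gronwall's inequality, followed by the supremum over $y$, gives (i).

For (ii), apply $X^I$ with $|I|\le m$. This commutes with $L$, and

$$\|[X^I,A^aX_a]u\|_0\le C\|A\|_s\|u\|_m.$$

Now use (i) and Gronwall's inequality. ∎

## 4. The equations in Gaussian gauge

Let $g$ be Gaussian and let $e_0=\partial_t$. At $t=0$, apply Gram–Schmidt to $(X_a)$, and parallel transport the resulting frame along $e_0$. This gives an orthonormal frame $e_i=E_i^aX_a$ of each slice. With $\epsilon_{ijk}$ the alternating symbol, define

$$K_{ij}=g(\nabla_{e_i}e_0,e_j),\qquad g(\nabla_{e_i}e_j,e_k)=\epsilon_{jkl}N_{il},\qquad(\operatorname{curl}K)_{ij}=\epsilon_{iab}\,e_aK_{bj}.$$

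Then $[e_0,e_i]=-K_{ij}e_j$. We write $\equiv$ for equality modulo quadratic forms in $(K,N)$ with universal constant coefficients.

**Lemma 6.** *Every Gaussian metric, with Einstein tensor $G$, satisfies*

$$\partial_tK_{ij}+(\operatorname{curl}N)_{ij}\equiv\mathrm{Ric}_{ij}-G_{00}\delta_{ij},\qquad \partial_tN_{ij}-(\operatorname{curl}K)_{ij}\equiv-\epsilon_{ijk}\mathrm{Ric}_{0k}.$$

*Proof.* Let $\omega_{\alpha\beta\gamma}=g(\nabla_{e_\alpha}e_\beta,e_\gamma)$, so that $\omega_{0\beta\gamma}=0$. The curvature components satisfy

$$R_{\alpha\beta\gamma\nu}:=g(R(e_\alpha,e_\beta)e_\gamma,e_\nu)\equiv e_\alpha\omega_{\beta\gamma\nu}-e_\beta\omega_{\alpha\gamma\nu}.$$

Put

$$B_{ij}=\tfrac12\epsilon_{jcd}R_{0icd},\qquad P_{ij}=\tfrac14\epsilon_{iab}\epsilon_{jcd}R_{abcd}.$$

Using $R_{0jab}=R_{ab0j}$ for the third relation, we get

$$R_{0i0j}\equiv\partial_tK_{ij},\quad B_{ij}\equiv\partial_tN_{ij},\quad B_{ji}\equiv(\operatorname{curl}K)_{ij},\quad P_{ij}\equiv(\operatorname{curl}N)_{ij}.$$

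Let $S_{ij}=R_{aija}$. Then $\mathrm{Ric}_{ij}=S_{ij}+R_{0i0j}$ and $\operatorname{tr}S=2G_{00}$. In every oriented orthonormal spatial frame,

$$P_{33}=-R_{1221}=S_{33}-\tfrac12\operatorname{tr}S.$$

Since $P$ and $S$ are symmetric, it follows that $P_{ij}=S_{ij}-G_{00}\delta_{ij}$. Hence $R_{0i0j}+P_{ij}=\mathrm{Ric}_{ij}-G_{00}\delta_{ij}$, which is the first identity.

The second follows from $B_{12}-B_{21}=R_{0131}-R_{0223}=-\mathrm{Ric}_{03}$ and its cyclic permutations. ∎

For a Gaussian solution of (2), introduce

$$q=\rho/\varepsilon,\quad p=\partial_t\rho,\quad z=q+ip,\quad w_i=e_i\rho,\quad\chi=\partial_t\phi,\quad\psi_i=e_i\phi.$$

Write $W'(\rho)=\rho+\rho^2W_1(\rho)$, with $W_1$ smooth. The wave operator is

$$\Box_g=-\partial_t^2-(\operatorname{tr}K)\partial_t+e_ie_i+d_ie_i,$$

where $d_j=\omega_{iji}$ is linear in $N$. Lemma 6 and (2) give

$$\begin{aligned}
\partial_tE_i^a&=-K_{ij}E_j^a,\\
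\partial_tK_{ij}&\equiv-(\operatorname{curl}N)_{ij}+6w_iw_j-3(p^2+|w|^2)\delta_{ij}+e^{-2\varepsilon q}\big(\psi_i\psi_j-\tfrac12(\chi^2+|\psi|^2)\delta_{ij}\big),\\
\partial_tN_{ij}&\equiv(\operatorname{curl}K)_{ij}-\epsilon_{ijk}\big(6pw_k+e^{-2\varepsilon q}\chi\psi_k\big),\\
\partial_t\chi&=e_i\psi_i+d_i\psi_i-(\operatorname{tr}K)\chi+2p\chi-2w_i\psi_i,\\
\partial_t\psi_i&=e_i\chi-K_{ij}\psi_j,\\
\partial_tw_i&=e_ip-K_{ij}w_j,\\
\partial_tq&=\varepsilon^{-1}p,\\
\partial_tp&=-\varepsilon^{-1}q+e_iw_i+d_iw_i-(\operatorname{tr}K)p-q^2W_1(\varepsilon q)+\tfrac16e^{-2\varepsilon q}(|\psi|^2-\chi^2).
\end{aligned}\tag{7}$$

With $U=(E,K,N,\chi,\psi,w,z)$, this system has the form

$$\partial_tU=\varepsilon^{-1}LU+\mathcal N_\varepsilon(U),\qquad\mathcal N_\varepsilon(U)=-A^a(U)X_aU+F(U,\varepsilon). \tag{8}$$

It has three properties.

- $L$ acts as $z\mapsto-iz$ and vanishes on the other components. It is constant and skew-symmetric.
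- $F$ is smooth in $(U,\varepsilon)$, including at $\varepsilon=0$.
- $A^a(U)$ is a linear function of $E$ and is symmetric. Symmetry is evident for the pairs $(\chi,\psi)$ and $(p,w)$. For $(K,N)$ it follows from $K\cdot\operatorname{curl}N-N\cdot\operatorname{curl}K=e_a(\epsilon_{iab}K_{ij}N_{bj})$.

We use (8) only to estimate actual solutions of (2), so we need not propagate constraints for (8). The next lemma supplies those solutions.

**Lemma 7.** *Fix $\varepsilon$. Any data have a unique maximal regular Gaussian solution of (2), on an interval $[0,T_\varepsilon)$. If $T_\varepsilon<\infty$, then $\|U(t)\|_3$ is unbounded.*

*Proof.* By (F1) and (F2), with $\hat g=-dt^2+\gamma$, there is a regular solution on a short slab. Its normal exponential map solves an ODE whose coefficients are bounded with all derivatives. For a uniform short time, this map is therefore a local diffeomorphism with uniform bounds. Pulling back gives a regular Gaussian solution. Uniqueness follows from uniqueness for (8).

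Suppose that $T_\varepsilon<\infty$ and that $\|U\|_3$ is bounded. Moser's inequalities give, for $|I|\le m$,

$$\|[X^I,A^aX_a]U\|_0+\|F(U,\varepsilon)\|_m\le C_m(\|U\|_{C^1(\Sigma)})\,(1+\|U\|_m).$$

Lemma 5(i) and Gronwall's inequality then bound every $\|U\|_m$. Equation (8) bounds the time derivatives. The equations $\partial_tE^{-1}=E^{-1}K$ and $\partial_t\phi=\chi$ bound $E^{-1}$ and $\phi$.

The solution thus extends regularly to $t=T_\varepsilon$, where it induces data satisfying (3). Restart from these data, keeping the same frame. The two pieces join smoothly, since (8) determines all time derivatives from $U(T_\varepsilon)$. This contradicts maximality. ∎

**Proof of Theorem 1(a).** The hypothesis gives $\|U(0)\|_3\le M'$, with $M'$ depending only on $M$. As long as $\|U\|_3\le2C_0M'$, Lemma 5(ii) gives

$$\|U(t)\|_3\le C_0e^{\Lambda t}(M'+Ct),$$

uniformly in $\varepsilon\le1$. This improves the assumed bound on an interval depending only on $M$, and Lemma 7 gives existence there. Finally, choose $\kappa_M$ so small that $\rho=\varepsilon q$ stays in the original domain of $W$. ∎

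## 5. Averaging

### 5.1 The averaged system

Define

$$\mathcal G(\theta,V)=e^{-\theta L}\mathcal N_0(e^{\theta L}V).$$

This is $2\pi$-periodic in $\theta$. Let $\bar{\mathcal G}(V)$ be its mean. To compute it, substitute $q+ip=e^{-i\theta}\zeta$ in (7) and use the means

$$\langle p\rangle=0,\qquad\langle p^2\rangle=\tfrac12|\zeta|^2,\qquad\langle ie^{i\theta}p\rangle=\tfrac12\zeta,\qquad\langle e^{i\theta}\rangle=\langle e^{i\theta}q^2\rangle=0 .$$

The averaged equation for $w$ is $\partial_tw_i=-K_{ij}w_j$, which is solved by $w=0$. For $\bar U=(\bar E,\bar K,\bar N,\bar\chi,\bar\psi,0,\zeta)$, the equation $\partial_t\bar U=\bar{\mathcal G}(\bar U)$ reads as follows, with bars omitted:

$$\begin{aligned}
\partial_tE_i^a&=-K_{ij}E_j^a,\\
\partial_tK_{ij}&\equiv-(\operatorname{curl}N)_{ij}-\tfrac32|\zeta|^2\delta_{ij}+\psi_i\psi_j-\tfrac12(\chi^2+|\psi|^2)\delta_{ij},\\
\partial_tN_{ij}&\equiv(\operatorname{curl}K)_{ij}-\epsilon_{ijk}\chi\psi_k,\\
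\partial_t\chi&=e_i\psi_i+d_i\psi_i-(\operatorname{tr}K)\chi,\\
\partial_t\psi_i&=e_i\chi-K_{ij}\psi_j,\\
\partial_t\zeta&=-\tfrac12(\operatorname{tr}K)\zeta .
\end{aligned}\tag{9}$$

The suppressed quadratic forms are those of Lemma 6. System (9) is symmetric hyperbolic.

Every dust solution as in Theorem 1(b) gives a solution of (9). Indeed, $\partial_t\log\det\bar\gamma_t=2\operatorname{tr}\bar K$, so $\zeta$ satisfies the last equation. The conservation law in (4) gives $\mu=3|\zeta|^2$. The dust contributes nothing to $\mathrm{Ric}_{0k}$, and it contributes

$$(\tfrac12\mu-\mu)\delta_{ij}=-\tfrac32|\zeta|^2\delta_{ij}$$

to $\mathrm{Ric}_{ij}-G_{00}\delta_{ij}$. Lemma 6 and $\Box_{\bar g}\bar\phi=0$ now give (9).

**Proposition 8.** *Let $\bar U$ be a regular solution of (9) on $[0,T]$, and let $s\ge3$. If $\|U(0)-\bar U(0)\|_s+\varepsilon$ is sufficiently small, then $T_\varepsilon>T$ and*

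$$\sup_{0\le t\le T}\|U-e^{tL/\varepsilon}\bar U\|_s\le C\big(\|U(0)-\bar U(0)\|_s+\varepsilon\big).$$

*Proof.* Define

$$Y(\theta,t)=\int_0^\theta\big(\mathcal G(\theta',\bar U(t))-\bar{\mathcal G}(\bar U(t))\big)\,d\theta',\qquad U_{\rm app}=e^{tL/\varepsilon}\big(\bar U+\varepsilon Y(t/\varepsilon,t)\big).$$

The integrand has mean zero. Hence $Y$ is periodic in $\theta$, and it is bounded with all derivatives. Also $U_{\rm app}(0)=\bar U(0)$. Differentiation gives

$$\begin{aligned}
\partial_tU_{\rm app}-\varepsilon^{-1}LU_{\rm app}&=\mathcal N_0(e^{tL/\varepsilon}\bar U)+\varepsilon e^{tL/\varepsilon}(\partial_tY)(t/\varepsilon,t)\\
&=\mathcal N_\varepsilon(U_{\rm app})+\mathcal R.
\end{aligned}$$

For every $m$ we have $\|\mathcal R\|_m\le C_m\varepsilon$ and $\|U_{\rm app}\|_m\le C_m$.

The difference $D=U-U_{\rm app}$ satisfies

$$\partial_tD+A^a(U)X_aD=\varepsilon^{-1}LD-A^a(D)X_aU_{\rm app}+F(U,\varepsilon)-F(U_{\rm app},\varepsilon)-\mathcal R .$$

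As long as $\|D\|_s\le1$, the norm $\|A^a(U)\|_s$ is bounded. The terms after $\varepsilon^{-1}LD$ then have $\|\cdot\|_s$ norm at most $C(\|D\|_s+\varepsilon)$. Lemma 5(ii) and Gronwall's inequality give

$$\|D(t)\|_s\le C(\|D(0)\|_s+\varepsilon).$$

If the right side is at most $\frac12$, this bound holds on all of $[0,T]\cap[0,T_\varepsilon)$ by continuity. Lemma 7 then yields $T_\varepsilon>T$. ∎

### 5.2 Proof of Theorem 1(b)

At $t=0$, the matrix $E$ is a smooth function of $\gamma$. The matrix $N$ is a smooth function of $\gamma$, its first derivatives and the components of $[X_a,X_b]$. Hence $\|U(0)-\bar U(0)\|_s\le C(\delta+\eta)$, and Proposition 8 applies.

The tensors $\gamma_t$ and $\partial_t\gamma_t$ are smooth functions of $(E,K)$ near $(\bar E,\bar K)$. Moreover $\phi=\phi_0+\int_0^t\chi$. This proves (5). Estimate (6) follows from $\tilde g=e^{-2\varepsilon q}g$ and

$$\varepsilon R=3\varepsilon^{-1}\mathfrak r(\varepsilon q)=6q+O(\varepsilon).\qquad∎$$

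### 5.3 Proof of Corollary 2

(a) Build $\bar U(0)$ from the limiting fields. By (F1), system (9) has a maximal regular solution $\bar U$ on some interval $[0,T_*)$. The matrix $\bar E$ solves a linear ODE, so it stays invertible and defines a Gaussian metric $\bar g$. Put $\bar\phi=\bar\phi_0+\int_0^t\bar\chi$ and $\mu=3|\zeta|^2$.

Fix $T<T_*$. Proposition 8 gives, uniformly on $[0,T]\times\Sigma$,

$$(g,\phi)\to(\bar g,\bar\phi)\ \text{ in } C^1,\qquad \rho\to0,\qquad w\to0,\qquad z-e^{-it/\varepsilon}\zeta\to0 .$$

The Ricci tensor has the form $\partial\Gamma+\Gamma\Gamma$, so $\mathrm{Ric}(g)\to\mathrm{Ric}(\bar g)$ in distributions. By the Riemann–Lebesgue lemma, $p^2$ and $q^2$ both converge weakly to $\frac12|\zeta|^2$. Therefore

$$6\,d\rho\otimes d\rho\rightharpoonup\mu\,dt\otimes dt,\qquad 6\varepsilon^{-2}W(\rho)\,g\rightharpoonup\tfrac12\mu\,\bar g .$$

This proves the first equation in (4). The second is the limit of $\operatorname{div}_g(e^{-2\rho}d\phi)=0$. The third follows from the equations for $E$ and $\zeta$ in (9).

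Every regular comoving dust solution with these data solves (9), which gives uniqueness and maximality. Theorem 1(b) gives the stated convergence. Finally, $\mu$ vanishes identically if and only if $\zeta_0$ does.

(b) Take the data $(\bar\gamma,\bar k,\bar\phi_0,\bar\phi_1)$ of the dust solution, and set $\rho_0=0$, $\rho_1=b$. The right sides of (3) become

$$2\mu+\bar\phi_1^2+|d\bar\phi_0|^2\qquad\text{and}\qquad\bar\phi_1\,d\bar\phi_0.$$

These are exactly the right sides of the constraints for (4). So (3) holds for every $\kappa$, and $\delta=\eta=0$ with $\zeta_0=ib$. Theorem 1(b) applies. If $\bar\phi=0$, then $\phi=0$ by uniqueness. ∎

**Example.** On $\mathbb R^3$, take a real $\beta\in C_c^\infty$ that is not identically zero, and let $u=1+(-\Delta)^{-1}(\beta^2)$. Set

$$\gamma=u^4dx^2,\qquad k=0,\qquad\phi_0=\phi_1=\rho_0=0,\qquad\rho_1=\tfrac2{\sqrt3}\,\beta u^{-5/2}.$$

Then $\mathrm{Scal}_\gamma=8\beta^2u^{-5}=6\rho_1^2$, so (3) holds for all $\kappa$. These vacuum data are asymptotically flat. For small $\beta$ they are arbitrarily close to Minkowski data in the conformal variables. By Corollary 2(a), their developments converge to a metric that is not Ricci-flat.

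## 6. Proof of Theorem 3

### The estimate

Put $\nu=\delta+\eta+\varepsilon$. Since $\zeta=0$, Proposition 8 gives $\|z\|_s\le C\nu$. The identities $\rho=\varepsilon q$ and $w_i=e_i\rho$ then give the better bounds

$$\|\rho\|_s+\|w\|_{s-1}+\|p^2\|_s\le C\nu^2. \tag{10}$$

Compare the first five equations of (7) with those of (9) for $\zeta=0$. By (10), every additional term is $O(\nu^2)$ in $\|\cdot\|_{s-1}$, except $2p\chi$. To remove that term, set $\chi'=e^{-2\rho}\chi$. Then $\|\chi'-\chi\|_s\le C\nu^2$, and

$$\partial_t\chi'=e^{-2\rho}\big(e_i\psi_i+d_i\psi_i-(\operatorname{tr}K)\chi-2w_i\psi_i\big).$$

Thus $v=(E,K,N,\chi',\psi)$ is bounded in $\|\cdot\|_s$. It solves the first five equations of (9), with $\zeta=0$, up to an error $O(\nu^2)$ in $\|\cdot\|_{s-1}$.

Subtract the exact solution $\bar v=(\bar E,\bar K,\bar N,\bar\chi,\bar\psi)$. Apply Lemma 5(ii) with $m=s-1\ge2$, as in Proposition 8. This gives

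$$\|v-\bar v\|_{s-1}\le C(\delta+\nu^2)\le C(\delta+\eta^2+\kappa).$$

We recover $g$ and $\phi$ as in §5.2. Estimate (10) bounds $\tilde g-g$, which proves the stated inequality.

### Optimality

We exhibit an error of order $\kappa$ in a coordinate-independent quantity. Let $(\Sigma,\gamma)$ be a flat torus of volume one. Take

$$k=\gamma,\qquad\phi_0=0,\qquad\phi_1=\sqrt6,\qquad\rho_0=\rho_1=0.$$

These are data for both theories, so $\delta=\eta=0$. By uniqueness on the universal cover, the solutions are homogeneous and isotropic, with $K_{ij}=H(t)\delta_{ij}$.

For small $t$, the slices are the level sets of $\phi$. Let $\mathcal V$ be their volume in the physical metric, and put $J=\log\mathcal V-3\phi/\sqrt6$. Then

$$J(t)=3\int_0^t\big(H-\chi/\sqrt6\big)\,d\tau-3\rho(t).$$

For the Einstein solution, $\rho$ is absent and the Hamiltonian constraint is $6H^2=\chi^2$. Hence $J=0$.

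For the $f(R)$ solution we have $z=O(\varepsilon)$, so the constraint gives $H-\chi/\sqrt6=O(\varepsilon^2)$. On $[0,\pi\varepsilon]$, system (7) gives

$$\partial_t^2\rho+\varepsilon^{-2}\rho=-1+O(\varepsilon).$$

Therefore $\rho(\pi\varepsilon)=-2\varepsilon^2+O(\varepsilon^3)$, and

$$J(\pi\varepsilon)=18\kappa+O(\kappa^{3/2}).\qquad∎$$

## 7. Proof of Theorem 4

Constants in this section may depend on $M$. We write $\partial=(\partial_t,X_a)$.

**Step 1: the reduced system.** Use (F2) with $\hat g=\bar g$ and with the initial lapse and shift of $\bar g$. Put

$$\bar\sigma=\tfrac16|d\bar\phi|^2_{\bar g},\qquad r=\rho-\varepsilon^2\bar\sigma,\qquad u=(g-\bar g,\ \phi-\bar\phi,\ r),\qquad Z=(u,\partial u,r/\varepsilon).$$

Subtracting the equations for $(\bar g,\bar\phi)$ gives

$$g^{\alpha\beta}\partial_\alpha\partial_\beta u-\varepsilon^{-2}(0,0,r)=\mathcal F_\varepsilon(t,x,Z). \tag{11}$$

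The source has two properties.

- For small $|Z|$, it is bounded with all derivatives in $(t,x,Z)$, uniformly in $\varepsilon$. Indeed, $\varepsilon^{-2}W(\rho)$ and $\varepsilon^{-2}(W'(\rho)-\rho)$ both equal $(r/\varepsilon+\varepsilon\bar\sigma)^2$ times a smooth function of $\rho$.
- $\mathcal F_\varepsilon(t,x,0)=O(\varepsilon^2)$, with all derivatives. Indeed, at $Z=0$ the term $\varepsilon^{-2}\rho=\bar\sigma$ cancels $\frac16e^{-2\rho}|d\phi|^2$ up to $O(\varepsilon^2)$. All other contributions of $\rho$ are $O(\varepsilon^2)$.

Write (11) as a first-order system for $Z$. Its rows are $\partial_tu=\dot u$ and

$$\begin{aligned}
-g^{00}\partial_t\dot u-2g^{0a}X_a\dot u-g^{ab}X_au_b&=-\varepsilon^{-1}(0,0,r/\varepsilon)-\mathcal F_\varepsilon,\\
g^{ab}(\partial_tu_b-X_b\dot u)&=0,\\
\partial_t(r/\varepsilon)&=\varepsilon^{-1}\dot r,
\end{aligned}$$

where $u_b=X_bu$. This has the form in Lemma 5. The matrices $A^\alpha$ depend only on $(t,x,u)$, and the singular matrix is constant and skew-symmetric.

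**Step 2: energy estimates.** For $m=0,1,2$, let

$$\mathcal E_m=\sum_{|I|\le m}\|\partial^IZ\|_0,$$

where time derivatives are included. The Agmon and Gagliardo–Nirenberg inequalities in three dimensions give

$$\|Z\|_{L^\infty}\le C(\mathcal E_1\mathcal E_2)^{1/2},\qquad\big\||\partial Z|^2\big\|_0\le C(\mathcal E_1\mathcal E_2)^{1/2}\mathcal E_2. \tag{12}$$

Assume that $\mathcal E_1\mathcal E_2\le c_0$, for a small fixed $c_0$. Then the system is uniformly hyperbolic. Since $\partial u$ is a component of $Z$, we also have

$$|\partial A^\alpha|\le C,\qquad|\partial^2A^\alpha|\le C(1+|\partial Z|).$$

Commute the system with $\partial^I$, for $|I|\le m$. No singular commutator appears. The resulting source is bounded pointwise by

$$C\Big(\varepsilon^2+\sum_{|J|\le m}|\partial^JZ|\Big),$$

with an additional term $C|\partial Z|^2$ when $m=2$. Lemma 5(i), (12) and Gronwall's inequality yield

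$$\mathcal E_m(t)\le C(\mathcal E_m(0)+\varepsilon^2),\qquad m=0,1,2. \tag{13}$$

**Step 3: the initial energies.** At $t=0$, the hypotheses give

$$\|u\|_4+\|\partial_tu\|_3\le C(\delta+\varepsilon^2),\qquad\|r\|_4+\|\partial_tr\|_3\le C\varepsilon^2 .$$

By the definition of $\Theta$, we have $\varepsilon^{-2}r=\Theta+O(\delta+\varepsilon^2)$. Hence $\|r/\varepsilon\|_0\le C(\delta+\varepsilon^2)$.

Equation (11) gives

$$\|\partial_t^2(g-\bar g,\phi-\bar\phi)\|_2\le C(\delta+\varepsilon),\qquad\|\partial_t^2r\|_2\le C.$$

Since $\Box_g\rho=\Theta$ at $t=0$, we also have $\|\partial_t^2r\|_0\le C\varepsilon$. Differentiating (11) once in time, and using $\varepsilon^{-2}\|\partial_tr\|_0\le C$, gives $\|\partial_t^3u\|_0\le C$. Altogether,

$$\mathcal E_0(0)\le C(\delta+\varepsilon^2),\qquad\mathcal E_1(0)\le C(\delta+\varepsilon),\qquad\mathcal E_2(0)\le C .$$

**Step 4: conclusion.** By (13),

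$$\mathcal E_1\mathcal E_2\le C(\delta+\varepsilon)\le c_0/2$$

if $c$ is small. This closes the continuity argument, and (F1) extends the solution to $[0,T]$.

Finally, $\tilde g=e^{-2(r+\varepsilon^2\bar\sigma)}g$. The bound on $\mathcal E_0$ gives the rate $\delta+\kappa$, and (12) gives the $C^1$ estimate. ∎

## References

[BK] G. Browning, H.-O. Kreiss, *Problems with different time scales for nonlinear partial differential equations*, SIAM J. Appl. Math. 42 (1982).

[BS] A. Bernal, M. Sánchez, *Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions*, Lett. Math. Phys. 77 (2006).

[CB] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations*, Oxford University Press, 2009.

[Ce] J. A. R. Cembranos, *Dark matter from R²-gravity*, arXiv:0809.1653.

[FS] G. Fournodavlos, J. Smulevici, *The initial boundary value problem for the Einstein equations with totally geodesic timelike boundary*, arXiv:2006.01498.

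[HKM] T. Hughes, T. Kato, J. Marsden, *Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity*, Arch. Rational Mech. Anal. 63 (1977).

[HL] C. Huneau, J. Luk, *High-frequency solutions to the Einstein equations*, arXiv:2404.07659.

[Ka] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Rational Mech. Anal. 58 (1975).

[KM] S. Klainerman, A. Majda, *Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids*, Comm. Pure Appl. Math. 34 (1981).

[LM1] P. G. LeFloch, Y. Ma, *Mathematical validity of the f(R) theory of modified gravity*, arXiv:1412.8151.

[LM2] P. G. LeFloch, Y. Ma, *The Euclidean-hyperboloidal foliation method. Application to f(R) modified gravity*, arXiv:2312.17712.

[LM3] P. G. LeFloch, Y. Ma, *The general-relativistic limit of f(R) gravity*, arXiv:2610.38795.

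[RW] H. Reall, C. Warnick, *Effective field theory and classical equations of motion*, arXiv:2105.12028.

[Sa] T. Salvi, *Semi-classical limit for Klein-Gordon equation toward relativistic Euler equations via an adapted modulated energy method*, arXiv:2407.08066; see also arXiv:2502.06622.

[Sc] S. Schochet, *Fast singular limits of hyperbolic PDEs*, J. Differential Equations 114 (1994).

[Tu] M. S. Turner, *Coherent scalar-field oscillations in an expanding universe*, Phys. Rev. D 28 (1983).
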